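\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Berl}{Berl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Counting stable polynomials]{Counting Stable Polynomials over Finite Fields of Any Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial over $\Fq$ is stable when all its iterates are irreducible. We prove that there are at most $q^{d+1-\delta+o(1)}$ stable polynomials of a fixed degree $d$, where $\delta=\min\{1/2,1/\log_2 d\}$. For every $d\ge3$ this more than doubles the known saving in the exponent, and for $d=2$ we improve the logarithmic factor. The estimates also hold for even $q$. To cover this case we give a necessary condition for stability in characteristic two. It implies that a stable polynomial of even degree has a cycle whose multiplier is a root of unity of small order.
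\end{abstract}

\maketitle

\section{Introduction}

Let $\Fq$ be a finite field of characteristic $p$ and let $f\in\Fq[X]$ have degree $d\ge2$. The iterates of $f$ are
\[
f^{(0)}(X)=X,\qquad f^{(n)}(X)=f^{(n-1)}(f(X)),\quad n\ge1,
\]
and $f$ is called \emph{stable} when every one of them is irreducible over $\Fq$. We write $S_d$ for the number of stable polynomials of degree $d$ in $\Fq[X]$. Logarithms are to the base $2$, and implied constants are absolute unless they carry a subscript.

Most of what is known concerns $d=2$. For odd $q$, Jones and Boston~\cite{JB} expressed stability through the quadratic characters of the points of the critical orbit, and Ostafe and Shparlinski~\cite{OS} bounded the length of that orbit. G\'omez-P\'erez and Nicol\'as~\cite{GN} obtained
\begin{equation}\label{eq:GN}
(q-1)^2/4\le S_2=O(q^{5/2}\log q).
\end{equation}
For even $q$ one has $S_2=0$, see~\cite{A,ALOS}.

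Polynomials of arbitrary degree were considered by G\'omez-P\'erez, Nicol\'as, Ostafe and Sadornil~\cite{GNOS}. For odd $q$ they derived a necessary condition for stability from Stickelberger's theorem, and from it the estimate
\begin{equation}\label{eq:GNOS}
S_d=O\bigl(q^{d+1-1/\log(2d^2)}\bigr)
\end{equation}
(Theorems~3.2 and~5.3 of the arXiv version). Later work has given exact criteria or constructions for special families~\cite{Day,LW}, has excluded certain trinomials~\cite{AM}, and has studied the primes modulo which a fixed polynomial is stable~\cite{Fer,Kon,OST}. As far as we know, the upper bounds \eqref{eq:GN} and \eqref{eq:GNOS} have not been improved, and no power saving has been obtained for even $q$ and $d\ge3$.

Our main result is that for every prime power $q$, odd or even,
\begin{equation}\label{eq:main}
S_d=\begin{cases}
O\bigl(q^{5/2}(\log q)^{1/2}\bigr),& d=2,\\[2pt]
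O\bigl(q^{d+1/2}\log q\bigr),& d=3,4,\\[2pt]
O_d\bigl(q^{d+1-1/\log d}(\log q)^{-1+2/\log d}\bigr),& d\ge5.
\end{cases}
\end{equation}
For instance, the exponent drops from about $3.76$ to $3.5$ for cubic polynomials, and from $4.8$ to $4.5$ for quartic ones. The last line of \eqref{eq:main} is $o(q^{d+1-1/\log d})$. We also give a version that is uniform in $d$. We have not been able to reach the exponent $d+1/2$ for $d\ge5$; the obstacle is described at the end of Section~\ref{sec:number}.

In~\cite{GNOS} the character sums run over the constant term of $f$. In that variable, the condition coming from the $n$th iterate has degree exponential in $n$. We sum instead over the conjugates $f(X+t)-t$, for which all the conditions have degree $O(d)$ in $t$. For $d=2$ this is in essence the method of~\cite{GN}. The conditions are independent as long as one critical orbit avoids itself and the other critical orbits, and we count the exceptions along the lines $\{af\mid a\in\Fq^*\}$. For even $q$ we use Berlekamp's discriminant~\cite{Ber} in place of the usual one, as Carmon~\cite{Car} did for correlations of the M\"obius function.

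Section~\ref{sec:prelim} collects the facts we need on discriminants and character sums. In Section~\ref{sec:criterion} we extend the necessary condition of~\cite{GNOS} to all finite fields. Section~\ref{sec:two} uses it to exclude many polynomials of even degree when $p=2$. The estimates for $d\ge3$ are proved in Section~\ref{sec:number}, and the one for $d=2$ in Section~\ref{sec:quadratic}.

\section{Preliminaries}\label{sec:prelim}

Let $F$ be a polynomial of degree $d\ge 2$ with leading coefficient $a_d$ and roots $\alpha_1,\dots,\alpha_d$. Its discriminant is
\[
\Disc(F)=a_d^{2d-2}\prod_{i<j}(\alpha_i-\alpha_j)^2=\pm a_d^{d-2}\prod_i F'(\alpha_i).
\]
The roots of $F'$ are the \emph{critical points} of $F$, and their images under $F$ are the \emph{critical values}. Factoring the derivative in the last product gives the following formula.

\begin{lemma}\label{lem:disc}
Let $f\in\Fq[X]$ with $f'\ne0$, and let $\gamma_1,\dots,\gamma_k$, $k\ge0$, be the roots of $f'$ listed with multiplicity. There is $c_f\in\Fq^*$ such that
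\[
\Disc(f-T)=c_f\prod_{i=1}^k\bigl(f(\gamma_i)-T\bigr).
\]
\end{lemma}

In characteristic two, the \emph{Berlekamp discriminant} of a separable $F$ is
\[
\Berl(F)=\sum_{i<j}\frac{\alpha_i\alpha_j}{(\alpha_i+\alpha_j)^2}.
\]
The product $\Disc(F)\Berl(F)$ is symmetric in the roots and has degree at most $2d-2$ in each. It is therefore a form of degree $2d-2$ in the coefficients of $F$. So for even $q$ and $f'\ne0$ we have a rational function
\begin{equation}\label{eq:B}
B_f(T)=\Berl(f-T)=\frac{N_f(T)}{\Disc(f-T)},\qquad N_f\in\Fq[T],\quad \deg N_f\le 2d-2.
\end{equation}

The Frobenius map permutes the roots of an irreducible polynomial cyclically. The theorems of Stickelberger (see~\cite[Section~2]{GNOS}) and Berlekamp~\cite{Ber} detect the sign of this permutation.

\begin{lemma}\label{lem:parity}
Let $F\in\F_Q[X]$ be irreducible of degree $d\ge2$. If $Q$ is odd, then $\Disc(F)$ is a square in $\F_Q$ exactly when $d$ is odd. If $Q$ is even, then $\Tr_{Q|2}\Berl(F)=0$ exactly when $d$ is odd.
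\end{lemma}

For odd $q$ let $\chi$ be the quadratic character of $\Fq$, with $\chi(0)=0$. For even $q$ put $\psi(x)=(-1)^{\Tr_{q|2}x}$. We use the Weil bound in two forms, see~\cite[Theorem~5.41]{LN} and~\cite{MM}.

\begin{lemma}\label{lem:weil}
\begin{enumerate}
\item Let $q$ be odd, and let $P\in\Fq[T]$ have degree at most $e$ and a root of odd multiplicity. Then $|\sum_{t\in\Fq}\chi(P(t))|\le e\sqrt q$.
\item Let $q$ be even, and let $R\in\Fq(T)$ have at most $e$ poles on the projective line, counted with multiplicity. If $R\neq U^2+U$ for all $U\in\Fb(T)$, then $|\sum_t\psi(R(t))|\le 2e\sqrt q$, where $t$ runs over the elements of $\Fq$ that are not poles.
\end{enumerate}
\end{lemma}

We also need one half of the Chebotarev theorem.

\begin{lemma}\label{lem:cheb}
Let $E/\Fq(T)$ be a finite Galois extension with group $G$, genus $g_E$ and constant field $\Fq$. Let $C\subseteq G$ be a union of conjugacy classes. The number of $t\in\Fq$ that are unramified in $E$ and have Frobenius in $C$ is at most
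\[
\frac{\#C}{\#G}\,\bigl(q+1+2g_E\sqrt q\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $C$ is the class of one element $\sigma$. Above each such $t$, the curve of $E$ has $\#G/\#C$ geometric points on which Frobenius acts as $\sigma$. These are rational points of the twist of the curve by $\sigma$, to which the Weil bound applies.
\end{proof}

Finally, we call $f$ a \emph{Morse polynomial} if $f'$ is nonconstant, distinct critical points have distinct critical values, and at each critical point $\gamma$
\begin{equation}\label{eq:morse}
f(\gamma+Z)=f(\gamma)+b_2Z^2+b_3Z^3+\cdots
\end{equation}
with $b_2\ne0$, and also $b_3\ne0$ if $q$ is even. The roots of $f'$ are then simple for odd $q$ and double for even $q$.

\section{Stability in any characteristic}\label{sec:criterion}

We let the base point of the iteration vary, and put
\[
\cT(f)=\{t\in\Fq\mid f^{(n)}-t\text{ is irreducible over }\Fq\text{ for all }n\ge1\}.
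\]
Thus $f$ is stable precisely when $0\in\cT(f)$. If $f'=0$, then $f-t$ is a $p$th power and $\cT(f)$ is empty. So we assume $f'\neq0$ in this section.

For $R\in\Fb(T)$ define
\[
(\cL_fR)(T)=\sum_{f(\alpha)=T}R(\alpha).
\]
This operator is a field trace. Hence it is $\Fb$-linear, it preserves $\Fb(T)$ and $\Fq(T)$, and $\cL_f^{\,n}=\cL_{f^{(n)}}$. For even $q$ it commutes with squaring. It acts on partial fractions as follows.

\begin{lemma}\label{lem:transfer}
The operator $\cL_f$ sends $1$ to $d$, and sends a polynomial of degree $e$ to a polynomial of degree at most $e/d$. For $v\in\Fb$ and $j\ge1$ there are $c_i\in\Fb$ such that
\[
\cL_f\frac1{(T-v)^j}=\frac{f'(v)^j}{(T-f(v))^j}+\sum_{i=1}^{j-1}\frac{c_i}{(T-f(v))^i}.
\]
\end{lemma}

\begin{proof}
The roots $\alpha$ of $f-T$ are integral over $\Fb[T]$ and grow like $T^{1/d}$ at infinity. This gives the first claim. For the second, compare the coefficients of $Z^{j-1}$ in
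\[
\sum_{f(\alpha)=T}\frac1{\alpha-v-Z}=\frac{f'(v+Z)}{T-f(v+Z)}
=\sum_{i\ge1}\frac{f'(v+Z)\,(f(v+Z)-f(v))^{i-1}}{(T-f(v))^i}.\qedhere
\]
\end{proof}

Let $A_n$ be the leading coefficient of $f^{(n)}$. In the notation of Lemma~\ref{lem:disc} and~\eqref{eq:B}, define for $n\ge1$
\begin{align*}
P_n(T)&=c_f^{d^{n-1}}A_{n-1}^{-k}\prod_{i=1}^k\bigl(f^{(n)}(\gamma_i)-T\bigr)\in\Fq[T]&&\text{if $q$ is odd},\\
R_n(T)&=(\cL_f^{\,n-1}B_f)(T)\in\Fq(T)&&\text{if $q$ is even}.
\end{align*}
Part (1) of the next theorem is the condition of~\cite[Theorem~3.2]{GNOS}, written for a general base point. Part (2) is its counterpart in characteristic two.

\begin{theorem}\label{thm:criterion}
Let $t\in\cT(f)$ and $n\ge1$. Then $t\ne f^{(n)}(\gamma)$ for every critical point $\gamma$, and
\begin{enumerate}
\item if $q$ is odd, then $\chi(P_n(t))=(-1)^{d-1}$;
\item if $q$ is even, then $\psi(R_n(t))=(-1)^{d-1}$.
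\end{enumerate}
\end{theorem}

\begin{proof}
If $t=f^{(n)}(\gamma)$, then $\gamma$ is a multiple root of the irreducible polynomial $f^{(n)}-t$, which is impossible.

Let $Q=q^{d^{n-1}}$ and let $\alpha\in\F_Q$ be a root of $f^{(n-1)}-t$. Any root of $f-\alpha$ has degree $d^n$ over $\Fq$, so $f-\alpha$ is irreducible over $\F_Q$. The conjugates of $\alpha$ over $\Fq$ are all the roots $\beta$ of $f^{(n-1)}-t$. For odd $q$, Lemma~\ref{lem:disc} therefore gives
\[
\Nm_{Q|q}\Disc(f-\alpha)=c_f^{d^{n-1}}\prod_{i=1}^k\prod_\beta\bigl(f(\gamma_i)-\beta\bigr)=P_n(t).
\]
An element of $\F_Q^*$ is a square if and only if its norm is a square in $\Fq$, so (1) follows from Lemma~\ref{lem:parity}. For even $q$ we have
\[
\Tr_{Q|q}\Berl(f-\alpha)=\sum_\beta B_f(\beta)=R_n(t),
\]
and (2) follows from Lemma~\ref{lem:parity} and the transitivity of the trace.
\end{proof}

For Morse polynomials the functions $R_n$ can be made explicit.

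\begin{lemma}\label{lem:Rn}
Let $q$ be even and let $f$ be a Morse polynomial. There are constants $\xi_\gamma\in\Fb^*$, indexed by the distinct critical points $\gamma$, such that for all $n\geq1$
\begin{equation}\label{eq:Rn}
R_n=H_n+W_n^2+W_n+\sum_\gamma\frac{\xi_\gamma\prod_{i=1}^{n-1}f'(f^{(i)}(\gamma))}{T-f^{(n)}(\gamma)},
\end{equation}
with $H_n\in\Fb[T]$ and $W_n\in\Fb(T)$. The function $R_n$ has at most $2d$ poles counted with multiplicity, and its finite poles are among the points $f^{(n)}(\gamma)$.
\end{lemma}

\begin{proof}
Fix $\gamma$ and put $\tau=T-f(\gamma)$. The only multiple root of $f-f(\gamma)$ is the double root $\gamma$. By Hensel's lemma,
\[
f(\gamma+Z)-T=a_d\,(Z^2+sZ+r)\prod_{i=3}^d(Z-z_i)
\]
over $\Fb[[\tau]]$, where $\tau$ divides $r$ and $s$, and the $z_i$ have distinct nonzero constant terms. Setting $Z=0$ shows that $r$ has order one in $\tau$. The discriminant of $f-T$ is $s^2$ times a unit, and it has order two by Lemma~\ref{lem:disc}. So $s$ also has order one.

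In the sum defining $B_f$, only the term belonging to the two roots of the quadratic factor can have a pole at $\tau=0$. This term equals
\[
\frac{\gamma^2+\gamma s+r}{s^2}=\Bigl(\frac\gamma s\Bigr)^2+\frac\gamma s+\frac r{s^2}.
\]
Hence the principal part of $B_f$ at $f(\gamma)$ is $(u_\gamma/\tau)^2+u_\gamma/\tau+\xi_\gamma/\tau$, where $u_\gamma\in\Fb$ and $\xi_\gamma\ne0$. This proves \eqref{eq:Rn} for $n=1$, and Lemma~\ref{lem:transfer} gives it for all $n$.

The function $B_f$ has $k/2$ finite poles, each of order at most two, and by \eqref{eq:B} its polynomial part has degree at most $2d-2-k$. The last claim thus also follows from Lemma~\ref{lem:transfer}.
\end{proof}

\section{Non-existence of certain stable polynomials of even degree when $p=2$}\label{sec:two}

For odd $q$, Theorem~\ref{thm:criterion} involves only the points of the critical orbits. For even $q$ it also involves the derivative of $f$ along these orbits, and this leads to a further obstruction. Recall that the \emph{multiplier} of a cycle $x_1\mapsto\cdots\mapsto x_r\mapsto x_1$ of $f$ in $\Fb$ is $f'(x_1)\cdots f'(x_r)$.

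\begin{theorem}\label{thm:multiplier}
Let $q$ and $d$ be even, and let $f\in\Fq[X]$ be stable of degree $d$. Then $f$ has a critical point whose orbit ends in a cycle with multiplier $\lambda$ satisfying $\lambda^j=1$ for some $1\le j\le d-2$. If $f$ is a Morse polynomial, this holds with $\lambda=1$.
\end{theorem}

\begin{proof}
Let $\cP$ be the finite, possibly empty, set of points $f^{(n)}(\gamma)$ with $n\ge1$ and $\gamma$ critical. Let $\mu$ be the largest multiplicity of a root of $\Disc(f-T)$, with $\mu=0$ if there is no root. Then $\mu\le\deg f'\le d-2$, and $\mu=2$ for a Morse polynomial. Let $V$ be the $\Fb$-span of
\[
T^i\quad(0\le i\le2d-2),\qquad (T-x)^{-j}\quad(x\in\cP,\ 1\le j\le\mu).
\]
It contains $B_f$, and $\cL_f V\subseteq V$ by Lemma~\ref{lem:transfer}.

Suppose that $1$ is not an eigenvalue of $\cL_f$ on $V$. Let $\Pi=\sum_i\pi_iZ^i\in\F_2[Z]$ be the product of the minimal polynomials over $\F_2$ of the eigenvalues, taken with multiplicity. Then $\Pi(1)=1$, and $\Pi(\cL_f)=0$ on $V$. In particular $\sum_i\pi_iR_{i+1}=0$. Theorem~\ref{thm:criterion} gives $\Tr_{q|2}R_n(0)=1$ for all $n$. Evaluating at $0$ and taking traces, we get $\Pi(1)=0$, a contradiction.

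So $\cL_fR=R$ for some nonzero $R\in V$. As $d$ is even, $\cL_f$ is nilpotent on the polynomials in $V$. Hence $R$ has a finite pole. Let $j\le\mu$ be the largest order of a finite pole, and let $\rho(x)$ be the coefficient of $(T-x)^{-j}$ in $R$. By Lemma~\ref{lem:transfer},
\[
\rho(y)=\sum_{x\in\cP,\ f(x)=y}f'(x)^j\rho(x).
\]
The support of $\rho$ is thus a finite set contained in its own image under $f$, so $f$ permutes it. On this support we have $\rho(f(x))=f'(x)^j\rho(x)$. Taking the product around a cycle gives $\lambda^j=1$. If $j\le2$, this means $\lambda=1$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $q$ and $\deg f$ be even. If $f'$ is constant, or if the orbit of every critical point contains a periodic critical point, then $f$ is not stable.
\end{corollary}

The first case includes Ahmadi's theorem~\cite{A} that $S_2=0$ for even $q$.

\section{The number of stable polynomials of degree at least three}\label{sec:number}

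Throughout this section $d\ge3$, and sums over $f$ run over all polynomials of degree $d$ in $\Fq[X]$. The $n$th iterate of $f(X+t)-t$ is $f^{(n)}(X+t)-t$. So $f(X+t)-t$ is stable exactly when $t\in\cT(f)$. For each $t$, this conjugation permutes the polynomials of degree $d$. Therefore
\begin{equation}\label{eq:average}
S_d=\frac1q\sum_f\#\cT(f).
\end{equation}

For $K\ge1$ we say that $f$ is \emph{$K$-free} if it is a Morse polynomial and has a critical point $\gamma$ such that
\begin{equation}\label{eq:free}
f^{(n)}(\gamma)\ne f^{(m)}(\gamma')
\end{equation}
whenever $1\le n\le K$, $0\le m\le n$, $\gamma'$ is a critical point and $(m,\gamma')\ne(n,\gamma)$. Every polynomial is regarded as $0$-free. We first bound $\#\cT(f)$ for $K$-free polynomials, and then count the remaining ones.

\begin{lemma}\label{lem:fibre}
If $f$ is $K$-free, then $\#\cT(f)\le 2^{-K}q+5dK\sqrt q$.
\end{lemma}

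\begin{proof}
We may assume $K\ge1$. Put $\varepsilon=(-1)^{d-1}$. For odd $q$, Theorem~\ref{thm:criterion} gives
\[
\#\cT(f)\le2^{-K}\sum_{t\in\Fq}\prod_{n=1}^K\bigl(1+\varepsilon\chi(P_n(t))\bigr)
\le2^{-K}q+\max_J\Bigl|\sum_{t\in\Fq}\chi\Bigl(\prod_{n\in J}P_n(t)\Bigr)\Bigr|,
\]
where $J$ runs over the nonempty subsets of $\{1,\dots,K\}$. Let $N=\max J$. By \eqref{eq:free}, the point $f^{(N)}(\gamma)$ is a simple root of $\prod_{n\in J}P_n$. This product has degree at most $dK$, so Lemma~\ref{lem:weil} bounds the last sum by $dK\sqrt q$.

For even $q$ we expand $\prod_n(1+\varepsilon\psi(R_n(t)))$ in the same way. This time we sum over the $t\in\Fq$ different from all $f^{(n)}(\gamma')$ with $1\le n\le K$ and $\gamma'$ critical, which omits at most $dK$ values. Put $R_J=\sum_{n\in J}R_n$. The case $m=0$ of \eqref{eq:free} shows that the numerator belonging to $\gamma$ in \eqref{eq:Rn} is nonzero for $n=N$. So, up to a summand $W^2+W$, the function $R_J$ has a simple pole at $f^{(N)}(\gamma)$. All poles of a function $U^2+U$ have even order, and hence $R_J$ is not of that form. It has at most $2dK$ poles. By Lemma~\ref{lem:weil}, the sum of $\psi(R_J(t))$ has absolute value at most $4dK\sqrt q+dK$.
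\end{proof}

For odd $q$ the next lemma is a quantitative form of a classical fact, compare~\cite{KR}.

\begin{lemma}\label{lem:generic}
With at most $d^2q^{d-1}$ exceptions, a monic $g\in\Fq[X]$ of degree $d$ is a Morse polynomial with nonzero critical values and $g'(0)\ne0$.
\end{lemma}

\begin{proof}
Write $g=X^d+a_{d-1}X^{d-1}+\dots+a_0$.

Let $q$ be odd. Exclude $a_2=0$, and fix $h=g-a_1X-a_0$. Then $h''\ne0$ and $k=\deg h'\ge1$. Over $\Fq(Y)$ the polynomial $h'(X)+Y$ is irreducible with nonzero derivative, so its roots $\gamma_1,\dots,\gamma_k$ are distinct and separable. Put $v_i=h(\gamma_i)+Y\gamma_i$. Then
\[
\frac{dv_i}{dY}=(h'(\gamma_i)+Y)\frac{d\gamma_i}{dY}+\gamma_i=\gamma_i,
\]
so the $v_i$ are distinct. Thus $\Delta=\prod_{i\ne j}(v_i-v_j)$ is a nonzero element of $\Fq[Y]$. At infinity $\gamma_i$ grows like $Y^{1/k}$, and $v_i$ at most like $Y^{d/k}$. Hence $\deg\Delta\le d(k-1)\le d(d-2)$. If $\Delta(a_1)\ne0$, then $g$ is a Morse polynomial. We further exclude $a_1=0$ and the at most $d-1$ values of $a_0$ that make a critical value zero. In total we have excluded at most
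\[
\bigl(1+d(d-2)+1+(d-1)\bigr)q^{d-1}\le d^2q^{d-1}
\]
polynomials.

Let $q$ be even. Exclude $a_3=0$ (for $d=3$ we have $a_3=1$). Now $g'=w^2$ with $w=\sum_j a_{2j+1}^{1/2}X^j$. Here $w'\ne0$, and $l=\deg w$ satisfies $1\le l\le d/2$. Exclude $a_1=0$ and the at most $l-1$ values of $a_1$ for which $w$ has a multiple root. Then $b_3=w'(\gamma)^2\ne0$ in \eqref{eq:morse} at each of the $l$ critical points. These points do not depend on $a_2$ or $a_0$. As functions of $a_2$, the quantities $b_2$ and $g(\gamma)-g(\gamma')$ are affine, with slopes $1$ and $(\gamma-\gamma')^2$. So it remains to exclude at most $l+\binom l2$ values of $a_2$ and $l$ values of $a_0$. Since $1+3l+\binom l2\le d^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:exceptions}
For $K\ge1$, at most $\bigl(d^2+2(K+1)d^K\bigr)q^d$ polynomials of degree $d$ fail to be $K$-free.
\end{lemma}

\begin{proof}
Write $f=ag$ with $g$ monic. The exceptions of Lemma~\ref{lem:generic} account for at most $d^2q^d$ polynomials $f$. Fix any other $g$. Then each $ag$ is a Morse polynomial with the same critical points as $g$. For a critical point $\gamma$, define elements of $\Fb[Y]$ by
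\[
x_{0,\gamma}=\gamma,\qquad x_{n+1,\gamma}=Yg(x_{n,\gamma}),
\]
so that $f^{(n)}(\gamma)=x_{n,\gamma}(a)$. Since $g(\gamma)\ne0$, we have $\deg x_{n,\gamma}=(d^n-1)/(d-1)$ for $n\ge1$. In particular $x_{n,\gamma}\ne x_{m,\gamma'}$ for $m<n$.

For $m=n$ we look at the lowest terms. We have $g(U)-g(V)=(U-V)D(U,V)$ for a polynomial $D$ with $D(0,0)=g'(0)$. Also $Y$ divides $x_{n,\gamma}$ for $n\ge1$. By induction,
\[
x_{n,\gamma}-x_{n,\gamma'}\equiv g'(0)^{n-1}\bigl(g(\gamma)-g(\gamma')\bigr)Y^n\pmod{Y^{n+1}},
\]
and this is nonzero for $\gamma'\ne\gamma$.

Now fix $\gamma$. For each $n$ there are at most $(n+1)(d-1)$ pairs $(m,\gamma')$, and each violates \eqref{eq:free} for at most $(d^n-1)/(d-1)$ values of $a$. So $ag$ is $K$-free for all but $\sum_{n=1}^K(n+1)d^n\le2(K+1)d^K$ values of $a$. There are at most $q^d$ choices of $g$.
\end{proof}

We can now prove the estimate that is uniform in $d$.

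\begin{theorem}\label{thm:uniform}
For every prime power $q$ and every $d\ge3$,
\[
S_d=O\Bigl(d\,q^{d+1/2}\log q+q^{d+1}\Bigl(\frac{\log q}{q}\Bigr)^{1/\log d}\Bigr).
\]
In particular $S_3=O(q^{7/2}\log q)$ and $S_4=O(q^{9/2}\log q)$.
\end{theorem}

\begin{proof}
We may assume $d\le\sqrt q$, since otherwise the first term exceeds $q^{d+1}$. Let $K\ge0$ be the largest integer with $d^K\le q/\log q$. Then
\[
K\le\log q,\qquad (K+1)d^K\le2q,\qquad 2^{-K}\le2\Bigl(\frac{\log q}{q}\Bigr)^{1/\log d}.
\]
Let $\ell(f)$ be the largest $L\le K$ for which $f$ is $L$-free. If $\ell(f)=L-1<K$, then $f$ is not $L$-free. By Lemma~\ref{lem:exceptions},
\begin{align*}
\sum_f2^{-\ell(f)}&\le2^{-K}q^{d+1}+\sum_{L=1}^K2^{1-L}\bigl(d^2+2(L+1)d^L\bigr)q^d\\
&\le2^{-K}q^{d+1}+2d^2q^d+12(K+1)(d/2)^Kq^d,
\end{align*}
where we used $d\ge3$ to sum the geometric series. Hence
\begin{equation}\label{eq:weights}
\sum_f2^{-\ell(f)}\le50\,q^{d+1}\Bigl(\frac{\log q}{q}\Bigr)^{1/\log d}+2d^2q^d.
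\end{equation}
On the other hand, \eqref{eq:average} and Lemma~\ref{lem:fibre} give
\[
S_d\le\sum_f2^{-\ell(f)}+5dKq^{d+1/2}.
\]
As $d^2q^d\le dq^{d+1/2}$, the theorem follows.
\end{proof}

So far we have used only the signs of the Frobenius permutations. For $d\ge5$ we gain a little more by using the full irreducibility of the first few iterates. The link between stability and full cycles in iterated wreath products is familiar from~\cite{Fer,Kon}, and our determination of the Galois group follows Odoni~\cite{Odo}. Let $\Gamma_m$ be the $m$-fold iterated wreath product of the symmetric group on $d$ letters. It has order $(d!)^{(d^m-1)/(d-1)}$.

\begin{lemma}\label{lem:wreath}
Let $1\le m\le K$, and let $f$ be $K$-free with $\deg f'\ge d-2$. Then
\[
\#\cT(f)\le(2/d)^m\,2^{-K}(q+1)+2\,\#\Gamma_m\,(d^m+dK)\sqrt q.
\]
\end{lemma}

\begin{proof}
Let $E_n$ be the splitting field of $f^{(n)}-T$ over $\Fq(T)$, and let $\gamma$ be as in \eqref{eq:free}. The finite branch points of $E_n$ are among the $f^{(i)}(\gamma')$ with $1\le i\le n$ and $\gamma'$ critical. For $1\le n\le K$, condition \eqref{eq:free} shows that $T=f^{(n)}(\gamma)$ is unramified in $E_{n-1}$. By the chain rule it also shows that the only multiple root of $f^{(n)}-f^{(n)}(\gamma)$ is $\gamma$, and that this root is double. So an inertia group of $E_n$ at this point is generated by a transposition.

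Next, $f$ is indecomposable over $\Fb$. Indeed, suppose $f=g\circ h$ with $\deg g,\deg h\ge2$. If $g'$ is constant, then $\deg f'\le d/2-1<d-2$, contrary to our assumption. Otherwise let $\beta$ be a critical point of $g$. All roots of $h-\beta$ are critical points of $f$ with the same critical value, so there is only one such root. It is then a root of $f-g(\beta)$ of multiplicity at least four, contradicting \eqref{eq:morse}.

By L\"uroth's theorem, the Galois group of $f-T$ over $\Fb(T)$ is therefore primitive. It contains a transposition, so it is the full symmetric group. Now let $n\le K$, and group the roots of $f^{(n)}-T$ into the $d^{n-1}$ fibres of $f$. The group of $\Fb E_n/\Fb(T)$ permutes these fibres transitively, and the stabiliser of a fibre induces every permutation of that fibre. The normal subgroup fixing $E_{n-1}$ contains a transposition. Hence it contains all transpositions inside all fibres. By induction, $\Fb E_m/\Fb(T)$ has group $\Gamma_m$. The same holds for $E_m/\Fq(T)$, whose group cannot be larger.

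Let $E$ be obtained from $E_m$ by adjoining, for $m<n\le K$, an element $y_n$ with $y_n^2=P_n$ if $q$ is odd, or $y_n^2+y_n=R_n$ if $q$ is even. As in the proof of Lemma~\ref{lem:fibre}, the point $f^{(n)}(\gamma)$ ramifies in $\Fq(T,y_n)$ but not in $E_m(y_{m+1},\dots,y_{n-1})$. So $E$ has constant field $\Fq$ and group $G=\Gamma_m\times(\mathbb Z/2\mathbb Z)^{K-m}$.

The field $E$ is the compositum of the following extensions of $\Fq(T)$. First, there are $d^m$ rational function fields of degree $d^m$, each with different of degree $2d^m-2$. Second, there are $K-m$ quadratic extensions, each with different of degree at most $4d$. The different of a compositum divides the product of the differents, so the Riemann--Hurwitz formula gives
\[
2g_E\le2\,\#G\,(d^m+dK).
\]

Let $t\in\cT(f)$. By Theorem~\ref{thm:criterion}, $t$ is unramified in $E$ and its Frobenius acts on each $y_n$ in a prescribed way. Moreover, the image of the Frobenius in $\Gamma_m$ is a $d^m$-cycle. An element of $\Gamma_n$ lying over a $d^{n-1}$-cycle is a $d^n$-cycle exactly when its $d^{n-1}$th power acts on one fibre as a $d$-cycle. This happens for a proportion $1/d$ of such elements. So the Frobenius of $t$ lies in a union $C$ of conjugacy classes with $\#C=d^{-m}\#\Gamma_m$ and $\#C/\#G=d^{-m}2^{m-K}$. It remains to apply Lemma~\ref{lem:cheb}.
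\end{proof}

\begin{theorem}\label{thm:large}
For every prime power $q$ and every $d\ge5$,
\[
S_d=O_d\bigl(q^{d+1-1/\log d}(\log q)^{-1+2/\log d}\bigr).
\]
\end{theorem}

\begin{proof}
We may assume that $q$ is large in terms of $d$. Take $K$ and $\ell(f)$ as in the proof of Theorem~\ref{thm:uniform}, and let $m$ be the largest integer with $\#\Gamma_m\le q^{1/20}$. Then $d^m$ lies between two positive multiples of $\log q$ that depend only on $d$. So $1\le m\le K$ and
\[
(2/d)^m=O_d\bigl((\log q)^{-1+1/\log d}\bigr).
\]
By Lemma~\ref{lem:exceptions}, there are $O_d(q^d(\log q)^2)$ polynomials with $\ell(f)<m$. If $\deg f'<d-2$, then $p\mid d$ and the coefficient of $X^{d-1}$ vanishes, which leaves at most $q^d$ polynomials. For all of these we use $\#\cT(f)\le q$. To the others we apply Lemma~\ref{lem:wreath} with $\ell(f)$ in place of $K$. Then \eqref{eq:average} gives
\[
S_d=O_d\Bigl((2/d)^m\sum_f2^{-\ell(f)}+q^{d+11/20}\log q\Bigr).
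\]
Since $1-1/\log d\ge1-1/\log5>11/20$, the result follows from \eqref{eq:weights}.
\end{proof}

One would like to have $S_d\le q^{d+1/2+o(1)}$ in every degree. By Lemma~\ref{lem:fibre}, the polynomials that are $\lceil\frac12\log q\rceil$-free contribute only $O(dq^{d+1/2}\log q)$ to \eqref{eq:average}. What is missing for $d\ge5$ is a bound for the number of polynomials that stop being $K$-free for some $K$ between $\log q/\log d$ and $\frac12\log q$. In that range the polynomials $x_{n,\gamma}$ of Lemma~\ref{lem:exceptions} have degree larger than $q$, and counting their roots gives no information. We leave this open.

\section{The number of stable quadratic polynomials}\label{sec:quadratic}

For $d=2$ we obtain cancellation in a second variable as well. Let $q$ be odd, and define polynomials in $c$ by $x_1=c$ and $x_{n+1}=x_n^2+c$. Thus $\deg x_n=2^{n-1}$.

\begin{lemma}\label{lem:double}
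For every nonempty $J\subseteq\{1,\dots,K\}$,
\[
\Bigl|\sum_{c,t\in\Fq}\chi\Bigl(\prod_{n\in J}(t-x_n(c))\Bigr)\Bigr|\le(K2^K+2)\,q.
\]
\end{lemma}

\begin{proof}
Write $P(c,t)$ for the product. Let $V\subset\A^2$ be the smooth affine surface $P\ne0$, and let $\cK$ be the rank one $\ell$-adic sheaf on $V$ attached to the cover $y^2=P$. Cohomology is taken over $\Fb$. We have $H^i_c(V,\cK)=0$ for $i<2$. The cover has degree prime to $p$, so the Euler characteristic $e$ of $\cK$ with compact supports equals that of $V$, see~\cite[Theorem~3.2]{DL}. The complement of $V$ is a union of $\#J$ graphs. Hence
\[
e=1-\#J+\sum_{c\in\Fb}\bigl(\#J-\#\{x_n(c)\mid n\in J\}\bigr)
\le\sum_{1\le m<n\le K}\deg(x_n-x_m)\le K2^K.
\]

Let $\pi\colon V\to\A^1$ be the projection to $c$, and let $U\subseteq\A^1$ be the dense open set on which the $x_n(c)$, $n\in J$, are distinct. Over $U$ the sheaf $\cK$ is nontrivial on each geometric fibre, so $R^2\pi_!\cK$ has finite support. By the Leray spectral sequence, $H^4_c(V,\cK)=0$ and $H^3_c(V,\cK)$ is a quotient of $H^2_c(U,R^1\pi_!\cK)$. On $U$ there is an exact sequence of lisse sheaves
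\[
0\longrightarrow\cG\longrightarrow R^1\pi_!\cK\longrightarrow\cF\longrightarrow0.
\]
Here $\cG$ comes from the points at infinity, and has rank at most one and weight $0$. The sheaf $\cF$ is the $H^1$ of the smooth projective curves $y^2=P(c,t)$. It is pure of weight $1$ and self-dual up to a twist.

We claim that $H^2_c(U,\cF)=0$. By duality, it is enough to show that $\cF$ has no geometric invariants. We may assume $\#J\ge3$, as otherwise $\cF=0$. At $c=\infty$ the $x_n$ have pairwise different valuations. So the stable reduction of the $t$-line, marked at these points and at $\infty$, is a chain of lines with three special points each. A tame double cover of a line has an even number of branch points. Hence, after a finite base change, $y^2=P(c,t)$ has a semistable reduction all of whose components are rational. The inertia invariants of $\cF$ at $\infty$ then lie in the cohomology of the dual graph, and have weight $0$. Geometric invariants lie among them and have weight $1$, so they vanish.

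It follows that $H^3_c(V,\cK)$ is a quotient of $H^2_c(U,\cG)$, which has dimension at most one and weight $2$. So $\dim H^2_c(V,\cK)\le e+1$, and by Deligne's theorem~\cite[Th\'eor\`eme~3.3.1]{Del} this space has weights at most $2$. The trace formula bounds the sum by $(e+2)q$.
\end{proof}

\begin{theorem}\label{thm:quadratic}
For every prime power $q$, we have $S_2=O\bigl(q^{5/2}(\log q)^{1/2}\bigr)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:two} we may assume that $q$ is odd. Each quadratic polynomial can be written uniquely as $((aX+t)^2+c-t)/a$ with $a\in\Fq^*$ and $c,t\in\Fq$. This is the conjugate of $X^2+c$ by $aX+t$, so it is stable exactly when $t\in\cT(X^2+c)$. In that case, by Theorem~\ref{thm:criterion}, each $\chi(t-x_n(c))$ equals a sign that depends only on $n$ and $q$. Expanding as in Lemma~\ref{lem:fibre} and using Lemma~\ref{lem:double}, we get for every $K\ge0$
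\[
S_2=(q-1)\sum_{c\in\Fq}\#\cT(X^2+c)\le2^{-K}q^3+(K2^K+2)q^2.
\]
The choice $K=\lfloor\frac12\log(q/\log q)\rfloor$ completes the proof.
\end{proof}

Theorems~\ref{thm:uniform}, \ref{thm:large} and~\ref{thm:quadratic} together give \eqref{eq:main}.

\end{document}
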